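# Hadamard instability from the maximum principle: a short proof of Métivier's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Métivier proved that the Cauchy problem for a non-hyperbolic analytic quasilinear system is not Hölder well posed from any Sobolev space to $L^2$. We give a short, self-contained proof. One contraction, on a domain independent of the frequency, produces solutions that are holomorphic in a scaling parameter. When the parameter vanishes they are explicit growing waves, and the maximum principle transfers the growth to a positive value of the parameter. The same proof covers fully nonlinear systems and all non-analytic Gevrey classes, and it gives the instability on a fixed domain.

## 1. Introduction

### 1.1. Métivier's theorem

Consider the system
$$
\partial_t u=F(t,x,u,\partial_x u),\qquad x\in\mathbb R^d,\quad u(t,x)\in\mathbb R^N, \tag{1}
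$$
where $F(t,x,u,p)$, with $p=(p_1,\dots,p_d)$, is real valued and real analytic near the origin. We assume:

- **(H1)** $F(t,x,0,0)=0$.
- **(H2)** For some unit vector $\xi\in\mathbb R^d$, the matrix $A=\sum_j\xi_j\,\partial_{p_j}F(0)$ has a non-real eigenvalue.

As in [M], (H1) is a normalization, obtained by subtracting a Cauchy–Kovalevskaya solution. Put
$$
B_r=\{x\in\mathbb R^d:\ |x|<r\},\qquad \Omega_{r,\delta}=\{(t,x):\ t\ge0,\ |x|^2+\delta t<r^2\}.
$$

**Theorem A** (Métivier [M, Theorem 3.2]). *Let $F=\sum_jA_j(t,x,u)p_j+F_0(t,x,u)$ satisfy (H1) and (H2). For all $m$, $\alpha\in(0,1]$, $r_0>0$ and $\delta>0$, there are radii $r_\nu\to0$, data $h_\nu\in H^m(B_{r_0})$, and solutions $u_\nu$ of (1) on $\Omega_{r_\nu,\delta}$ with these data, such that*
$$
\lim_{\nu\to0}\ \frac{\|u_\nu\|_{L^2(\Omega_{r_\nu,\delta})}}{\|h_\nu\|_{H^m(B_{r_0})}^{\alpha}}=+\infty .
$$

This is the theorem by which [M] shows that hyperbolicity is necessary for well-posedness, as defined there. That paper also gives microlocal conditions on the data that are necessary for solvability (Theorems 2.1 and 4.2; see [NT] for the latter). Those are independent statements and are not treated here.

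### 1.2. Previous work

The linear theory is due to Lax [L] and Mizohata [Mi]. Nonlinear versions before [M] either allow perturbations of the source term (Wakabayashi [Wk]) or concern gauge invariant equations (Yagdjian [Y]).

Métivier's proof is a long-time Cauchy–Kovalevskaya construction. He introduces two-scale profiles and solves for them in a Banach algebra of Fourier–Taylor majorant series, using three norms. Several parameters are tuned to the frequency, so that the nonlinear solution stays close to a growing linear wave over a logarithmically long rescaled time.

The closest later results are the following.

- Morisse [Mo] refines this construction to Gevrey classes $G^\sigma$, where $\sigma=1$ is the analytic class. He obtains instability for $\sigma<1/(\ell+1)$, where $\ell$ is the multiplicity of the most unstable eigenvalue. Under further spectral assumptions he reaches $\sigma<1/2$ or $\sigma<2/3$.
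- Lerner, Nguyen and Texier [LNT] treat smooth coefficients by means of pseudodifferential flows. Their result requires $\alpha>1/2$, measures the solution in $W^{1,\infty}$, and does not construct solutions.
- Han-Kwan and Nguyen [HN] prove an abstract analogue for periodic problems with bilinear nonlinearity. They replace majorant series by weighted norms, but keep Métivier's tuning of parameters and his comparison with the linear wave.
- Albritton and Ogden [AO] construct unstable manifolds for $\partial_tu+F(u,\partial_xu)=0$ on the circle, and deduce ill-posedness below analytic regularity. There $d=1$ and $F$ does not depend on $(t,x)$.

### 1.3. What is new

We prove the following statement, which implies Theorem A in a few lines (Section 3).

**Theorem B.** *Assume (H1) and (H2), and let $\beta,\delta>0$. There is an eigenvector $b$ of $A$, and there are arbitrarily small $r>0$, with the following property. For infinitely many integers $k\ge1$, equation (1) has a real solution $u_k\in C^\infty(\overline{\Omega}_{r,\delta})$ with initial datum*
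$$
h_k(x)=a_k\operatorname{Re}\big(e^{i\lambda_k\xi\cdot x}\,b\big),\qquad 0<a_k\le e^{-k},\quad 0<\lambda_k\le Ck,
$$
*where $C$ is independent of $k$, and*
$$
\|u_k\|_{L^2(\Omega_{r,\delta})}\ge e^{-\beta k}.
$$

The main contribution is the proof. We never show that the nonlinear solution is close to the linear wave. Instead we separate the scaling parameter $\varepsilon$ from the frequency $k$, and we let $\varepsilon$ be complex. It is then enough to construct *bounded* solutions, holomorphic in $\varepsilon$, on one fixed domain. The lower bound follows from the maximum principle.

This removes the profiles, the Fourier and majorant series, the long-time analysis and the tuning of parameters to the frequency. The only tools are Cauchy's theorem and inequality, the contraction principle and the maximum principle.

Theorem B also allows fully nonlinear $F$, keeps the domain fixed as $k\to\infty$, and gives instability in $G^\sigma$ for every $\sigma<1$. To my knowledge, the last two points are new under (H1) and (H2) alone.

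Several ingredients are borrowed. Plane-wave data polarized along the most unstable eigenvector are used in [M], in the tradition of Hadamard's example. Norms weighted by the distance to the boundary go back to Nagumo [N] and Walter [W]. We use a variant of the type due to Caflisch [C], as does [HN]. Inequality (7) below is a case of the classical two-constants theorem. Its use here is in the spirit of Herman's lower bound for Lyapunov exponents [H].

## 2. Proof of Theorem B

Fix $\eta\in(0,1/4)$ with $12\eta<\beta$. We shall prove the theorem with the lower bound $c\,k^{-4}e^{-12\eta k}$, which exceeds $e^{-\beta k}$ for large $k$. All constants are independent of $k$.

After a rotation, $\xi$ is the first coordinate vector $\mathbf e_1$. Write $x=(x_1,x')$; the primed variables are absent if $d=1$. A dilation of $t$ multiplies $A$, $\delta$ and the $L^2$ norms by positive constants. We may therefore assume that
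$$
\max\{|\operatorname{Im}\mu|:\ \mu\text{ is an eigenvalue of }A\}=\gamma:=1-3\eta .
$$
Since $A$ is real, there is $b\ne0$ with $Ab=\mu_0b$ and $\operatorname{Im}\mu_0=-\gamma$. The vectors $b$ and $\bar b$ are linearly independent, so $|\operatorname{Re}(\zeta b)|\ge c|\zeta|$ for all $\zeta\in\mathbb C$.

### Step 1. Scaling

Set
$$
t=\varepsilon^3s,\qquad x_1=\varepsilon^3y_1,\qquad x'=\varepsilon y',\qquad u=\varepsilon^4v. \tag{2}
$$
By (H1), $F(0)=0$ and $\partial_xF(0)=0$. Taylor expansion in $\varepsilon$ therefore gives
$$
F(\varepsilon^3s,\ \varepsilon z,\ \varepsilon^4v,\ \varepsilon p_1,\ \varepsilon^3p')=\varepsilon Ap_1+\varepsilon^2H(\varepsilon,Z),\qquad Z=(s,z,v,p).
$$
For each $M$ there is $\rho_M>0$ such that $H$ is holomorphic near $\{|\varepsilon|\le\rho_M,\ |Z|\le M\}$. It is real for real arguments. With $\nabla=\nabla_y$, equation (1) becomes
$$
(\partial_s-A\partial_{y_1})v=\varepsilon H\big(\varepsilon,\ s,\ \varepsilon^2y_1,\ y',\ v,\ \nabla v\big). \tag{3}
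$$

This equation makes sense for complex $\varepsilon$. At $\varepsilon=0$ it has the solutions
$$
w_k(s,y)=\frac{e^{-k}}{2k^2}\Big(e^{ik(y_1+\mu_0s)}\,b+e^{-ik(y_1+\bar\mu_0s)}\,\bar b\Big).
$$
Two properties of $w_k$ are immediate from the formula.

- **(W1)** $w_k$, $\nabla w_k$ and $\nabla^2w_k$ are bounded, uniformly in $k$, where $|\operatorname{Im}y_1|+\gamma s\le1$.
- **(W2)** For real $y$, $w_k$ is real and $|w_k|\ge c\,k^{-2}e^{-k(1-\gamma s)}$.

### Step 2. Bounded solutions on a fixed domain

For $0<\rho\le1$ and $y\in\mathbb C^d$, put
$$
q(y)=|\operatorname{Im}y_1|+\rho^2|y_1|+|y'|,\qquad \phi(s,y)=1-s-q(y),
$$
$$
D=\{(\varepsilon,s,y)\in\mathbb C\times[0,1)\times\mathbb C^d:\ |\varepsilon|<\rho,\ \phi(s,y)>0\}.
$$
Note that $q$ satisfies the triangle inequality and that $\phi\le1$ on $D$.

**Proposition.** *There is $M$ such that, for all sufficiently small $\rho$ and all $k\ge1$, equation (3) has a solution $v_k$ on $D$ with $|v_k|\le M$. It is holomorphic in $(\varepsilon,y)$, smooth in $(s,y)$, and real for real $(\varepsilon,y)$. It equals $w_k$ when $s=0$, and also when $\varepsilon=0$.*

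*Proof.* In this proof the constants are also independent of $\rho$. Let $X$ be the real Banach space of continuous vector-valued functions $g$ on $D$ that are holomorphic in $(\varepsilon,y)$, satisfy $g(\bar\varepsilon,s,\bar y)=\overline{g(\varepsilon,s,y)}$, and have finite norm
$$
\|g\|=\sup_D|g|+\sup_D\phi^{1/2}|\nabla g|.
$$

*The linear equation.* The rectangle
$$
R=\{\mu\in\mathbb C:\ |\operatorname{Re}\mu|\le |A|+1,\ |\operatorname{Im}\mu|\le1-2\eta\}
$$
contains the spectrum of $A$ in its interior. Take $\rho$ so small that $\rho^2|\mu|\le\eta$ on $R$. Then $q(\mu\mathbf e_1)\le1-\eta$ on $R$, and so
$$
\phi(s-\tau,\ y+\tau\mu\mathbf e_1)\ge\phi(s,y)+\eta\tau\qquad(\mu\in R,\ 0\le\tau\le s). \tag{4}
$$
For $g\in X$ with values in $\mathbb C^N$, we can thus define on $D$
$$
Jg(\varepsilon,s,y)=\frac1{2\pi i}\int_0^s\oint_{\partial R}(\mu-A)^{-1}\,g\big(\varepsilon,\ s',\ y+(s-s')\mu\mathbf e_1\big)\,d\mu\,ds' .
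$$
This function vanishes at $s=0$, is $C^1$ in $s$, and is holomorphic in $(\varepsilon,y)$. It has the conjugation symmetry of $X$, because $A$ is real and $R$ is symmetric about the real axis.

Apply $\partial_s-A\partial_{y_1}$ to $Jg$. The upper limit of integration contributes $g$, since $\frac1{2\pi i}\oint_{\partial R}(\mu-A)^{-1}d\mu=I$. Differentiation under the integral produces a factor $\mu-A$, which cancels the resolvent. The remaining integrand is holomorphic in $\mu$ near $R$, by (4), so its contour integral vanishes. Hence
$$
(\partial_s-A\partial_{y_1})Jg=g. \tag{5}
$$

To estimate $Jg$, observe that changing one coordinate of $y$ by at most $\phi/4$ lowers $\phi$ by at most $\phi/2$. Cauchy's inequality, applied to $\nabla g$, gives $|\nabla^2g|\le C\phi^{-3/2}\|g\|$. Using (4) with $\tau=s-s'$, we obtain
$$
|Jg|\le C\|g\|,\qquad |\nabla Jg|\le C\|g\|\int_0^1(\eta\tau)^{-1/2}\,d\tau,
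$$
$$
|\nabla^2Jg|\le C\|g\|\int_0^\infty(\phi+\eta\tau)^{-3/2}\,d\tau=\frac{2C}{\eta}\,\phi^{-1/2}\|g\|.
$$
Since $\eta$ is fixed, this shows that
$$
\|Jg\|+\|\nabla Jg\|\le C\|g\|. \tag{6}
$$

*The contraction.* By (5), the function $v=w_k+Jg$ solves (3) if
$$
g=\varepsilon H(\varepsilon,Z_g),\qquad\text{where}\quad Z_g=\big(s,\ \varepsilon^2y_1,\ y',\ w_k+Jg,\ \nabla w_k+\nabla Jg\big).
$$
On $D$, the quantities $s$, $|\varepsilon^2y_1|$, $|y'|$ and $|\operatorname{Im}y_1|+\gamma s$ are all less than $1$. By (W1) and (6), there is $M$, independent of $k$ and $\rho$, such that
$$
\|Z_g\|\le M,\qquad\|Z_g-Z_{\tilde g}\|\le M\|g-\tilde g\|\qquad\text{whenever }\|g\|,\|\tilde g\|\le1 .
$$
Take $\rho\le\rho_M$. The function $H$ and its $Z$-derivatives $H'$ and $H''$ are bounded on the convex set $\{|\varepsilon|\le\rho_M,\ |Z|\le M\}$. Omitting the argument $\varepsilon$, we have $\nabla[H(Z_g)]=H'(Z_g)\nabla Z_g$ and
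$$
\nabla\big[H(Z_g)-H(Z_{\tilde g})\big]=H'(Z_g)\,\nabla(Z_g-Z_{\tilde g})+\big(H'(Z_g)-H'(Z_{\tilde g})\big)\nabla Z_{\tilde g}.
$$
Together with the mean value inequality, these identities give
$$
\|\varepsilon H(Z_g)\|\le C\rho,\qquad\|\varepsilon H(Z_g)-\varepsilon H(Z_{\tilde g})\|\le C\rho\,\|g-\tilde g\|.
$$
If $C\rho\le1/2$, the map $g\mapsto\varepsilon H(Z_g)$ is a contraction of the closed unit ball of $X$. Let $g$ be its fixed point, and put $v_k=w_k+Jg$.

Then $v_k$ solves (3), $|v_k|\le M$, and $v_k=w_k$ at $s=0$. At $\varepsilon=0$ we have $g=0$, so $v_k=w_k$ there too. Finally, $v_k$ is $C^1$ in $s$ and holomorphic in $y$, so (3) gives smoothness by induction. ∎

### Step 3. The lower bound

Every bounded holomorphic function $f$ on the disc $|\varepsilon|<\rho$ satisfies
$$
|f(0)|^2\le\ \sup_{|\varepsilon|<\rho}|f|\ \cdot\ \max_{I}|f|,\qquad I=\Big[\frac{\rho}{14},\frac{9\rho}{14}\Big]. \tag{7}
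$$
Indeed, $\psi(\zeta)=\frac\rho{14}(5+2\zeta+2/\zeta)$ maps the annulus $1\le|\zeta|\le4$ into the disc, the unit circle onto $I$, and $-2$ to $0$. Consider the product $f(\psi(\zeta))\,f(\psi(4/\zeta))$. It equals $f(0)^2$ at $\zeta=-2$. On each boundary circle of the annulus, one of its factors is a value of $f$ on $I$. So (7) follows from the maximum principle.

Now fix $\rho<\eta$ as in the Proposition. From here on, constants may depend on $\rho$. We have $\phi>0$ on the real cylinder
$$
K=\{(s,y)\in\mathbb R\times\mathbb R^d:\ 1-3\eta\le s\le1-2\eta,\ |y|\le\rho\}.
$$
Define, with no complex conjugation in the dot product,
$$
f_k(\varepsilon)=\int_Kv_k(\varepsilon,s,y)\cdot v_k(\varepsilon,s,y)\,ds\,dy .
$$
These functions are holomorphic on $|\varepsilon|<\rho$ and bounded uniformly in $k$. For real $\varepsilon$ we have $f_k(\varepsilon)=\|v_k(\varepsilon,\cdot)\|^2_{L^2(K)}$.

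On $K$ we have $1-\gamma s\le1-\gamma^2\le6\eta$. So (W2) gives
$$
f_k(0)=\|w_k\|_{L^2(K)}^2\ge c\,k^{-4}e^{-12\eta k}.
$$
By (7), there is $\varepsilon_k\in I$ with $f_k(\varepsilon_k)\ge c\,f_k(0)^2$. Therefore
$$
\|v_k(\varepsilon_k,\cdot)\|_{L^2(K)}\ge c\,k^{-4}e^{-12\eta k}. \tag{8}
$$

### Step 4. Return to the original variables

Pass to a subsequence along which $\varepsilon_k\to\varepsilon_*\in I$, and set
$$
u_k(t,x)=\varepsilon_k^4\,v_k\Big(\varepsilon_k,\ \frac t{\varepsilon_k^3},\ \frac{x_1}{\varepsilon_k^3},\ \frac{x'}{\varepsilon_k}\Big),\qquad r^2=(1-\eta)\,\delta\,\varepsilon_*^3 .
$$
We may assume that $\rho$ was chosen so small that
$$
(14^3+14)\sqrt{\delta\rho}<\eta\qquad\text{and}\qquad14\rho<\eta\delta .
$$
Since $r\le\rho\sqrt{\delta\rho}$, the radius $r$ can be made arbitrarily small. We check two inclusions, with $(t,x)$ and $(s,y)$ related by (2) for $\varepsilon=\varepsilon_k\ge\rho/14$.

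*The closed lens lies in the domain of $u_k$.* If $(t,x)\in\overline\Omega_{r,\delta}$, then
$$
s\le(1-\eta)\frac{\varepsilon_*^3}{\varepsilon_k^3},\qquad q(y)\le\frac{\rho^2r}{\varepsilon_k^3}+\frac r{\varepsilon_k}\le(14^3+14)\sqrt{\delta\rho}.
$$
So for large $k$ we have $\phi(s,y)>0$ at all these points, and $u_k$ is a real smooth solution of (1) on $\overline\Omega_{r,\delta}$.

*The image of $K$ lies in the lens.* If $(s,y)\in K$, then $|x|^2\le\varepsilon_k^2\rho^2\le14\rho\,\varepsilon_k^3$. So for large $k$,
$$
|x|^2+\delta t\le\big(14\rho+(1-2\eta)\delta\big)\,\varepsilon_k^3<r^2 .
$$

Since $\varepsilon_k\ge\rho/14$, (8) now gives $\|u_k\|_{L^2(\Omega_{r,\delta})}\ge c\,k^{-4}e^{-12\eta k}$. The initial datum of $u_k$ has the required form, with
$$
a_k=\varepsilon_k^4\,k^{-2}e^{-k}\le e^{-k},\qquad\lambda_k=k/\varepsilon_k^3\le(14/\rho)^3\,k .
$$
This proves Theorem B. ∎

## 3. Consequences

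**Proof of Theorem A.** Increasing $m$, we may assume that it is a nonnegative integer. Apply Theorem B with $\beta=\alpha/2$. The data $h_k$ are defined on all of $\mathbb R^d$, and $0<\|h_k\|_{H^m(B_{r_0})}\le Ck^me^{-k}$. Hence
$$
\frac{\|u_k\|_{L^2(\Omega_{r,\delta})}}{\|h_k\|^\alpha_{H^m(B_{r_0})}}\ge c\,k^{-m\alpha}e^{\alpha k/2}\longrightarrow+\infty. \tag{9}
$$
Given $\nu>0$, choose the radius $r=r_\nu$ smaller than $\nu$, and then choose $k$ so that the ratio exceeds $1/\nu$. ∎

The quasilinear form of $F$ was not used. We therefore also obtain the fully nonlinear statement announced in the introduction of [M].

**Corollary 1.** *Let $F$ be real analytic near a point $(0,\underline x,\underline u,\underline p)$ at which $\sum_j\xi_j\partial_{p_j}F$ has a non-real eigenvalue for some $\xi\in\mathbb R^d$. Then the Cauchy problem for (1) is not Hölder well posed on any $H^m$, in the sense of [M, Definition 1.1].*

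*Proof.* Translate so that $\underline x=0$. The definition requires, for some $r_0,\delta,\alpha,C$ and all small $r$, that all data close to $\underline u+x\cdot\underline p$ in $H^m(B_{r_0})$ have unique solutions in $C^1(\overline\Omega_{r,\delta})$, and that these satisfy
$$
\|u-\tilde u\|_{L^\infty(\Omega_{r,\delta})}\le C\|h-\tilde h\|^\alpha_{H^m(B_{r_0})}.
$$
Let $u_*$ be the local analytic solution with datum $\underline u+x\cdot\underline p$, given by the Cauchy–Kovalevskaya theorem. The equation for $u-u_*$ satisfies (H1) and (H2). Let $u_k$ be its solutions from (9), with $r$ small. By uniqueness, the Hölder estimate applies to $u_*+u_k$ and $u_*$ for large $k$. This contradicts (9). ∎

For $0<\sigma<1$ and $\kappa>0$, consider the Gevrey norm
$$
\|h\|_{\sigma,\kappa}=\sup_{n\in\mathbb N^d}\ \kappa^{-|n|}\,(|n|!)^{-1/\sigma}\,\|\partial^nh\|_{L^\infty(\mathbb R^d)} .
$$

**Corollary 2.** *Assume (H1) and (H2). For all $\alpha\in(0,1]$ and $\delta>0$, there are arbitrarily small $r>0$ and a sequence of solutions $u_k$ on $\Omega_{r,\delta}$, with data $h_k$, such that for every $\sigma\in(0,1)$ and $\kappa>0$,*
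$$
\|h_k\|_{\sigma,\kappa}\to0\qquad\text{and}\qquad\frac{\|u_k\|_{L^2(\Omega_{r,\delta})}}{\|h_k\|_{\sigma,\kappa}^\alpha}\to+\infty .
$$

*Proof.* Take $\beta=\alpha/2$ in Theorem B. For every integer $j\ge0$,
$$
\frac{(\lambda_k/\kappa)^j}{(j!)^{1/\sigma}}=\Big(\frac{(\lambda_k/\kappa)^{\sigma j}}{j!}\Big)^{1/\sigma}\le\exp\Big(\frac{(\lambda_k/\kappa)^\sigma}{\sigma}\Big).
$$
Hence $\|h_k\|_{\sigma,\kappa}\le e^{-k+O(k^\sigma)}$, and the ratio is at least $e^{\alpha k/2-O(k^\sigma)}$. ∎
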